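\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,bm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\ii}{{\rm i}}
\newcommand{\e}{{\rm e}}
\newcommand{\PP}{{\rm P}}
\newcommand{\LL}{\mathscr L}
\newcommand{\WW}{\mathscr W}
\newcommand{\bu}{\bm u}
\newcommand{\bv}{\bm v}
\newcommand{\bw}{\bm w}
\newcommand{\by}{\bm y}
\newcommand{\bff}{\bm f}
\newcommand{\bV}{\bm V}
\newcommand{\bY}{\bm Y}
\newcommand{\bphi}{\bm\varphi}

\title{A Short Proof of Time-Periodic Bifurcation\\ for Navier--Stokes Flow past a Cylinder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Galdi's theorem on the branching of time-periodic solutions from a steady plane flow past a cylinder. It covers the existence and analyticity of the branch, its uniqueness up to a phase shift, and its sub- or supercritical character. We add an artificial damping coefficient to the unknowns and determine it as a function of the amplitude and the Reynolds number. At zero amplitude this function is the real part of the critical eigenvalue, and at nonzero amplitude its zeros are the small periodic flows. The crossing condition is therefore needed only to solve one real equation. The only results on fluid equations that we quote are the classical ones for the steady Oseen problem and the Stokes operator.
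\end{abstract}

\section{Introduction}

A viscous liquid streaming slowly past a long cylinder leaves a steady wake. When the Reynolds number $\lambda$ is raised beyond a threshold, close to $50$ for a circular cross-section, the wake starts to oscillate, although nothing in the data depends on time. If $\Omega$ is the part of the plane outside the cross-section, the motion is governed by
\begin{equation}\label{NS}
\begin{gathered}
\partial_t\bV+\lambda(\bV-\bm e_1)\cdot\nabla\bV=\Delta\bV-\nabla p,\qquad
\operatorname{div}\bV=0\qquad\text{in }\Omega\times\R,\\
\bV=\bm e_1\ \text{ on }\partial\Omega\times\R,\qquad
\bV\to\bm 0\ \text{ as }|x|\to\infty .
\end{gathered}
\end{equation}
Let $\bu(\lambda)$ be a branch of steady solutions, and seek a flow of unknown frequency $\omega$ in the form $\bV=\bu(\lambda)+\bv(x,\tau)$, $\tau=\omega t$. After the pressure is eliminated, the $2\pi$-periodic field $\bv$ must satisfy
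\begin{equation}\label{main}
\omega\,\partial_\tau\bv-\LL(\lambda)\bv+\lambda B(\bv,\bv)=0,
\end{equation}
where $\LL(\lambda)$ is the linearization at $\bu(\lambda)$ and $B$ is the convective term. The problem is to describe the small nonzero solutions of \eqref{main} when an eigenvalue $\mu(\lambda)$ of $\LL(\lambda)$ crosses the imaginary axis.

For ordinary differential equations the answer is Hopf's theorem \cite{Hopf}. It was carried over to flows in bounded regions by Iudovich \cite{Yu}, Joseph \& Sattinger \cite{JS} and Iooss \cite{Io}, and to abstract parabolic equations by Crandall \& Rabinowitz \cite{CR2}. These results do not apply in an exterior region, where $0$ lies in the essential spectrum of $\LL(\lambda)$. Babenko \cite{Bab} and Sazonov \cite{Saz} dealt with this obstacle in three dimensions. The plane problem was solved by Galdi \cite[Theorem 4.1]{Ga}, who placed the time average of $\bv$ in a homogeneous Sobolev space and the remainder in an $L^2$ space.

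Galdi's proof applies the implicit function theorem with $\lambda$ and $\omega$ among the unknowns. To invert the derivative, it shows that the parabolic operator is Fredholm, describes its range by means of the adjoint, and matches the solvability conditions with a formula for $\mu'(\lambda_0)$ from perturbation theory. Uniqueness takes a further chain of estimates. The abstract version in \cite{GaAbs} follows the same scheme. Kawanago's theorems \cite{Ka1,Ka2} dispense with compactness, but require $0$ to be in the resolvent set. The proof in \cite{Ka2} also constructs $\mu(\lambda)$ separately and then inserts its derivative into the linearized system.

We keep Galdi's spaces and hypotheses, and change the unknowns. We write $\bv=\varepsilon\by$, normalize the first Fourier coefficient of $\by$, and add a damping term:
\begin{equation}\label{damped}
\omega\,\partial_\tau\by+\sigma(\by-\overline{\by})-\LL(\lambda)\by+\varepsilon\lambda B(\by,\by)=0,
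\end{equation}
where $\overline{\by}$ is the time average. We regard both $\varepsilon$ and $\lambda$ as given, and solve for $\by$ and $\sigma+\ii\omega$. The derivative can now be inverted one Fourier mode at a time. On the first mode, its invertibility just restates the simplicity of the eigenvalue. At $\varepsilon=0$, equation \eqref{damped} is the eigenvalue problem for $\LL(\lambda)$, so the same step constructs $\mu(\lambda)$ and gives $\sigma(0,\lambda)=\Re\,\mu(\lambda)$. It remains to solve $\sigma(\varepsilon,\lambda)=0$, and the crossing condition says precisely that $\partial_\lambda\sigma\ne0$. No adjoint operator, spectral perturbation theorem, formula for $\mu'$, time-periodic Oseen theory or space-time compactness is needed. A single inequality, \eqref{close}, gives the uniqueness of both the eigenvalue and the periodic flows.

The ingredients have a history. The splitting of $\bv$ is taken from \cite{Ga}, and the spatial compactness argument and energy identity of Section 3 follow \cite{Ga,GR}. The rescaling, the half-period symmetry, and the comparison of a small solution with the null space are classical \cite{Hopf,CR1,CR2}. Inversion by Parseval's identity and the freedom in the normalization appear in \cite{Ka1,Ka2}. Artificial damping is a known device for conservative systems \cite{Sch,Mu}. Our use of it is closest to Krack's method for computing nonlinear modes of vibration \cite{Kr}. A scalar equation that is even in the amplitude can also be reached by Lyapunov--Schmidt reduction \cite{GL}. Our contribution is the shorter proof that results from combining these ideas.

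Section 2 fixes the notation and lists the results we quote. Section 3 contains the estimates and the linear theory. Galdi's theorem is stated and proved in Section 4 as Theorem \ref{thm}. Section 5, which is not needed for that proof, extends the uniqueness statement to frequencies far from the critical one.

\section{Notation}

Throughout, $\Omega\subset\R^2$ is the exterior of a bounded, simply connected domain of class $C^2$. For large $R$ we put $\Omega_R=\Omega\cap\{|x|<R\}$ and $\Omega^R=\{|x|>R\}$. The norms of $L^r(\Sigma)$ and $W^{m,r}(\Sigma)$ are $\|\cdot\|_{r,\Sigma}$ and $\|\cdot\|_{m,r,\Sigma}$, and $\Sigma$ is dropped when it equals $\Omega$. A subscript $\C$ indicates complexification. The pairing $\langle\bu,\bv\rangle=\int_\Omega\bu\cdot\bv$ is bilinear, also for complex fields. The letter $c$ stands for constants that may change from line to line.

We fix $q\in(1,6/5)$ and set $s=2q/(2-q)$, $q'=q/(q-1)$, so that
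\[
\frac1q=\frac1s+\frac12,\qquad \frac12=\frac1s+\frac1{q'},\qquad \frac{3q}{3-q}<2<s .
\]
Let $H_r$ be the closure in $L^r(\Omega)$ of the smooth solenoidal fields with compact support, $H=H_2$, and let $\PP:L^r\to H_r$ be the Helmholtz projection. The space $X$, called $X^{2,q}(\Omega)$ in \cite{Ga}, consists of the fields $\bu=(u_1,u_2)$ for which
\[
\|\bu\|_X=\|\bu\|_{\frac{3q}{3-2q}}+\|\nabla\bu\|_{\frac{3q}{3-q}}+\|u_2\|_s+\|\nabla u_2\|_q+\|\partial_1\bu\|_q+\|D^2\bu\|_q
\]
is finite. The solenoidal fields vanishing on $\partial\Omega$ form closed subspaces $X_0\subset X$ and $Z\subset W^{2,2}(\Omega)$.

For a function $\by$ on $\T=\R/2\pi\mathbb Z$ we write
\[
\widehat{\by}_k=\frac1{2\pi}\int_0^{2\pi}\by(\tau)\,\e^{-\ii k\tau}\,d\tau,\qquad
\overline{\by}=\widehat{\by}_0,\qquad \by^\perp=\by-\overline{\by}.
\]
Let $\mathscr H$ and $\WW$ consist of the real functions of zero average in $L^2(\T;H)$ and in $W^{1,2}(\T;H)\cap L^2(\T;Z)$, respectively. By Parseval's identity we may use the norms
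\begin{equation}\label{pars}
\|\bff\|_{\mathscr H}^2=\sum_{k\ge1}\|\widehat{\bff}_k\|_2^2,\qquad
\|\bw\|_{\WW}^2=\sum_{k\ge1}\big(k^2\|\widehat{\bw}_k\|_2^2+\|\widehat{\bw}_k\|_{2,2}^2\big).
\end{equation}
We work in the real Banach spaces
\[
E=X_0\oplus\WW,\qquad F=H_q\oplus\mathscr H,
\]
whose two summands hold $\overline{\by}$ and $\by^\perp$.

Besides the Sobolev, Morrey and Rellich theorems and elementary operator theory, we use three standard results.
\begin{itemize}
\item[(O)] For $\lambda>0$, the Oseen operator $\PP(\Delta+\lambda\partial_1):X_0\to H_q$ is an isomorphism \cite[Theorem VII.7.1]{GaB}.
\item[(S)] The Stokes operator $A=-\PP\Delta$ with domain $Z$ is self-adjoint in $H$, and $\|\bphi\|_{2,2}\le c\,(\|A\bphi\|_2+\|\bphi\|_2)$ on $Z$ \cite[Theorem III.2.1.1]{So}.
\item[(I)] Let $\Phi(a,b)$ be an analytic map between real Banach spaces. If $\Phi(a_0,b_0)=0$ and $D_b\Phi(a_0,b_0)$ is an isomorphism, then the zeros of $\Phi$ near $(a_0,b_0)$ form the graph of an analytic function $b(a)$ \cite[\S15]{De}.
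\end{itemize}

\section{Properties of the Linearized Operators}

The goal of this section is to invert the one operator needed in Section 4; see Proposition \ref{iso}. We start with the convective term $B(\bu,\bv)=\PP(\bu\cdot\nabla\bv)$.

\begin{lemma}\label{bil}
The bilinear map $B:(X\oplus\WW)\times(X\oplus\WW)\to F$ is bounded.
\end{lemma}

\begin{proof}
Let $\bu\in X$. Since $\nabla\bu\in L^{3q/(3-q)}$ and $D^2\bu\in L^q$, Sobolev's inequality gives $\nabla\bu\in L^s$, and then $\nabla\bu\in L^2$ by interpolation. As $s>2$, Morrey's inequality applies on a fixed $\Omega_R$ and on unit discs. Thus
\begin{equation}\label{emb}
\|\bu\|_\infty+\|\nabla\bu\|_2+\|\nabla\bu\|_s\le c\,\|\bu\|_X,\qquad
\lim_{R\to\infty}\|\bu\|_{\infty,\Omega^R}=0 .
\end{equation}
For a trigonometric polynomial $\bw\in\WW$ we have $\frac d{d\tau}\|\nabla\bw\|_2^2=2\langle A\bw,\partial_\tau\bw\rangle$. Hence both the average and the total variation of $\|\nabla\bw\|_2^2$ are at most $c\,\|\bw\|_\WW^2$. It follows that $\sup_\tau\|\nabla\bw\|_2\le c\,\|\bw\|_\WW$, and by density this holds on all of $\WW$. Moreover, $Z\subset L^\infty\cap L^s$.

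For $\bu,\bv\in X\oplus\WW$ we therefore have
\[
\|\bu\cdot\nabla\bv\|_{L^2(\T;L^2)}\le\|\bu\|_{L^2(\T;L^\infty)}\|\nabla\bv\|_{L^\infty(\T;L^2)}
\le c\,\|\bu\|_{X\oplus\WW}\|\bv\|_{X\oplus\WW},
\]
which bounds $B(\bu,\bv)^\perp$ in $\mathscr H$. The average of $\bu\cdot\nabla\bv$ is $\overline{\bu}\cdot\nabla\overline{\bv}+\overline{\bu^\perp\cdot\nabla\bv^\perp}$. The $L^q$ norm of the second term is at most $c\,\|\bu^\perp\|_{L^2(\T;L^s)}\|\nabla\bv^\perp\|_{L^2(\T;L^2)}$. The first term is bounded in $L^q$ by \eqref{emb} and H\"older's inequality in the form
\begin{equation}\label{hold}
\|\bm a\cdot\nabla\bm b\|_{q,\Sigma}\le\|a_1\|_{\infty,\Sigma}\|\partial_1\bm b\|_{q,\Sigma}+\|a_2\|_{s,\Sigma}\|\partial_2\bm b\|_{2,\Sigma},
\end{equation}
valid for $\bm a,\bm b\in X$ and open $\Sigma\subseteq\Omega$.
\end{proof}

From now on, $\lambda_0>0$ is fixed and $\bu_0\in X$ is a steady solution of \eqref{NS} with $\lambda=\lambda_0$. Put $K\bv=\bu_0\cdot\nabla\bv+\bv\cdot\nabla\bu_0$. The expression $\PP(\Delta+\lambda_0\partial_1-\lambda_0K)$ defines two operators,
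\[
\widetilde\LL_0:X_0\to H_q\qquad\text{and}\qquad\LL_0:Z_\C\to H_\C .
\]

\begin{lemma}\label{comp}
The operator $K$ is compact from $X_0$ to $L^q$ and from $Z$ to $L^2$. Moreover, $\|K\bphi\|_2\le c\,\|\bphi\|_{1,2}$ on $Z$.
\end{lemma}

\begin{proof}
By H\"older's inequality,
\begin{equation}\label{K2}
\|K\bv\|_{2,\Sigma}\le\|\bu_0\|_{\infty,\Sigma}\|\nabla\bv\|_{2,\Sigma}+\|\nabla\bu_0\|_{s,\Sigma}\|\bv\|_{q',\Sigma}.
\end{equation}
For $\Sigma=\Omega$ or $\Sigma=\Omega_R$ the right side is at most $c(\Sigma)\|\bv\|_{1,2,\Sigma}$, which proves the last claim. Both $X_0$ and $Z$ restrict boundedly to $W^{2,q}(\Omega_R)$, hence compactly to $W^{1,2}(\Omega_R)$. So $\bv\mapsto 1_{\Omega_R}K\bv$ is compact from either space to $L^2\cap L^q$. Now take $\Sigma=\Omega^R$ in \eqref{K2}, and in \eqref{hold} with $(\bm a,\bm b)=(\bu_0,\bv)$ and $(\bv,\bu_0)$. In every product, the factor containing $\bu_0$ tends to $0$ as $R\to\infty$. Thus $1_{\Omega_R}K\to K$ in both operator norms.
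\end{proof}

\begin{proposition}\label{fred}
The operators $\widetilde\LL_0$ and $\ii\xi-\LL_0$, $\xi>0$, are Fredholm of index $0$. For all large $\xi$, and with $c$ independent of $\xi$,
\begin{equation}\label{res}
\xi\,\|\bphi\|_2+\|\bphi\|_{2,2}\le c\,\|(\ii\xi-\LL_0)\bphi\|_2,\qquad\bphi\in Z_\C .
\end{equation}
\end{proposition}

\begin{proof}
By (O) and Lemma \ref{comp}, $\widetilde\LL_0$ is a compact perturbation of an isomorphism.

For $0\le\kappa\le\lambda_0$ let $M_\kappa=\ii\xi+A-\kappa\,\PP\partial_1$ and $\bff=M_\kappa\bphi$. Pairing $\bff$ with the complex conjugate of $\bphi$ and taking real parts, we get $\|\nabla\bphi\|_2^2\le\|\bff\|_2\|\bphi\|_2$. Since $A$ is self-adjoint,
\begin{align*}
\xi^2\|\bphi\|_2^2+\|A\bphi\|_2^2=\|\bff+\kappa\,\PP\partial_1\bphi\|_2^2
&\le2\|\bff\|_2^2+2\lambda_0^2\|\bff\|_2\|\bphi\|_2\\
&\le2(1+\lambda_0^4\xi^{-2})\|\bff\|_2^2+\tfrac12\xi^2\|\bphi\|_2^2 .
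\end{align*}
Together with (S), this gives
\begin{equation}\label{os}
\xi\,\|\bphi\|_2+\|\bphi\|_{2,2}\le c\,\|M_\kappa\bphi\|_2,
\end{equation}
where $c$ is independent of $\kappa$, and also of $\xi$ when $\xi\ge1$. By self-adjointness, $M_0:Z_\C\to H_\C$ is an isomorphism. By the method of continuity, so is $M_{\lambda_0}$. Hence its compact perturbation $\ii\xi-\LL_0=M_{\lambda_0}+\lambda_0\PP K$ is Fredholm of index $0$. Finally,
\[
\|K\bphi\|_2\le c\,\|\bphi\|_{1,2}\le c\,\|\bphi\|_2^{1/2}\|\bphi\|_{2,2}^{1/2}\le c\,\xi^{-1/2}\big(\xi\,\|\bphi\|_2+\|\bphi\|_{2,2}\big),
\]
so \eqref{os} implies \eqref{res} for large $\xi$.
\end{proof}

We can now introduce the first two hypotheses of \cite{Ga}.
\begin{itemize}
\item[(H1)] The null space of $\widetilde\LL_0$ is trivial.
\item[(H2)] For some $\omega_0>0$, the number $\mu_0=\ii\omega_0$ is a simple eigenvalue of $\LL_0$. That is, the null space of $\mu_0-\LL_0$ is spanned by one vector $\bv_0$, which is not in the range of $\mu_0-\LL_0$. None of $2\mu_0,3\mu_0,\dots$ is an eigenvalue.
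\end{itemize}
Both are assumed in the rest of the paper. By (H1) and Proposition \ref{fred}, $\widetilde\LL_0$ is an isomorphism. It is the derivative in $\bu$, at $(\lambda_0,\bu_0)$, of the continuous polynomial map
\[
\R\times(\bu_0+X_0)\ni(\lambda,\bu)\longmapsto\PP(\Delta+\lambda\partial_1)\bu-\lambda B(\bu,\bu)\in H_q .
\]
So (I) yields an analytic branch of steady solutions $\bu(\lambda)\in\bu_0+X_0$ with $\bu(\lambda_0)=\bu_0$. The linearization along this branch is
\[
\LL(\lambda)\bv=\PP(\Delta+\lambda\partial_1)\bv-\lambda B(\bu(\lambda),\bv)-\lambda B(\bv,\bu(\lambda)).
\]
By Lemma \ref{bil}, it is a bounded operator $E\to F$ depending analytically on $\lambda$. It acts on each Fourier coefficient separately, from $X_0$ to $H_q$ if $k=0$ and from $Z_\C$ to $H_\C$ otherwise. Its eigenvalues are always understood in $Z_\C$.

For $z=\sigma+\ii\omega\in\C$ we define $T(\lambda,z):E\to F$ by
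\[
T(\lambda,z)\by=\omega\,\partial_\tau\by+\sigma\by^\perp-\LL(\lambda)\by,
\]
and we put $T_0=T(\lambda_0,\mu_0)$. On the first Fourier mode,
\begin{equation}\label{first}
T(\lambda,z)\,\Re[\bphi\,\e^{\ii\tau}]=\Re\big[(z-\LL(\lambda))\bphi\,\e^{\ii\tau}\big],\qquad\bphi\in Z_\C .
\end{equation}
To measure amplitude and phase, fix any $\bv_0^*\in H_\C$ with $\langle\bv_0^*,\bv_0\rangle=1/\pi$, and set
\[
\ell(\by)=2\pi\langle\bv_0^*,\widehat{\by}_1\rangle,\qquad\bv_1=\Re[\bv_0\e^{\ii\tau}].
\]
The map $\ell:E\to\C$ is bounded and real-linear, and
\begin{equation}\label{ell}
\ell\big(\Re[\gamma\bv_0\e^{\ii\tau}]\big)=\gamma\quad(\gamma\in\C),\qquad
\ell\big(\by(\cdot+\theta)\big)=\e^{\ii\theta}\ell(\by)\quad(\theta\in\R).
\end{equation}

\begin{proposition}\label{iso}
The real-linear operator
\[
\mathscr D:\C\times E\to F\times\C,\qquad
\mathscr D(z,\by)=\big(T_0\by+\Re[z\bv_0\e^{\ii\tau}],\ \ell(\by)\big),
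\]
is an isomorphism.
\end{proposition}

\begin{proof}
A real function is determined by its Fourier coefficients with $k\ge0$. In terms of these, $\mathscr D(z,\by)=(\bff,\gamma)$ reads
\begin{align*}
-\widetilde\LL_0\overline{\by}&=\overline{\bff},\\
(\mu_0-\LL_0)\widehat{\by}_1+\tfrac12z\bv_0&=\widehat{\bff}_1,\qquad2\pi\langle\bv_0^*,\widehat{\by}_1\rangle=\gamma,\\
(k\mu_0-\LL_0)\widehat{\by}_k&=\widehat{\bff}_k,\qquad k\ge2 .
\end{align*}
The operators in the first and third lines are injective and of index $0$, hence bijective. In the second line, the range of $\mu_0-\LL_0$ has codimension one and does not contain $\bv_0$. So the first equation there is solvable for exactly one $z$, and it determines $\widehat{\by}_1$ up to a multiple of $\bv_0$. The other equation fixes that multiple. For large $k$, \eqref{res} gives $k\|\widehat{\by}_k\|_2+\|\widehat{\by}_k\|_{2,2}\le c\,\|\widehat{\bff}_k\|_2$, so $\by\in E$ by \eqref{pars}. Thus the bounded operator $\mathscr D$ is bijective.
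\end{proof}

\section{The Branch of Time-Periodic Solutions}

We understand \eqref{main} as an equation in $F$ for $\bv=\overline{\bv}+\bw\in E$. Its components in $H_q$ and $\mathscr H$ are the elliptic and the parabolic equation of \cite[Section 4]{Ga}. The pressure is recovered from the Helmholtz decomposition. The condition at infinity holds for almost every $\tau$, by \eqref{emb} and because $\bw(\tau)\in W^{2,2}(\Omega)$. In \cite{Ga}, $\bv_0^*$ is taken to be an adjoint eigenvector. For that choice, the real and imaginary parts of $\ell(\bv)=\varepsilon$ are the two side conditions imposed there.

We first solve the damped problem \eqref{damped}, that is,
\begin{equation}\label{ext}
T(\lambda,z)\by+\lambda B(\varepsilon\by,\by)=0 .
\end{equation}

\begin{proposition}\label{key}
There are analytic functions $\zeta(\varepsilon,\lambda)\in\C$ and $\bY(\varepsilon,\lambda)\in E$, defined near $(0,\lambda_0)\in\R^2$ and equal at that point to $\mu_0$ and $\bv_1$, such that $(z,\by)=(\zeta,\bY)$ solves \eqref{ext} and $\ell(\bY)=1$. Moreover, for some $\rho>0$ the following hold.
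\begin{itemize}
\item[\rm(i)] Let $\varepsilon\in\R$ and let $\by\in E\setminus\{0\}$ solve \eqref{ext}, with
\[
|\lambda-\lambda_0|+|z-\mu_0|+\|\varepsilon\by\|_E<\rho .
\]
Then $\ell(\by)\ne0$. If $\ell(\by)=1$, then $z=\zeta(\varepsilon,\lambda)$ and $\by=\bY(\varepsilon,\lambda)$.
\item[\rm(ii)] $\zeta(-\varepsilon,\lambda)=\zeta(\varepsilon,\lambda)$ near $(0,\lambda_0)$.
\item[\rm(iii)] For $\lambda$ near $\lambda_0$, the operator $\LL(\lambda)$ has exactly one eigenvalue $\mu(\lambda)$ in the disc $|z-\mu_0|<\rho/2$, namely $\mu(\lambda)=\zeta(0,\lambda)$.
\end{itemize}
\end{proposition}

\begin{proof}
By Lemma \ref{bil}, the map
\[
(\varepsilon,\lambda,z,\by)\longmapsto\big(T(\lambda,z)\by+\lambda B(\varepsilon\by,\by),\ \ell(\by)-1\big)\in F\times\C
\]
is real analytic. By \eqref{first} and \eqref{ell}, it vanishes at $(0,\lambda_0,\mu_0,\bv_1)$, and its derivative in $(z,\by)$ at that point is $\mathscr D$. Hence (I) provides $\zeta$ and $\bY$, and a neighborhood $\mathscr N$ of the point in which every zero lies on their graph.

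(i) Equation \eqref{ext} gives $T_0\by=(T_0-T(\lambda,z))\by-\lambda B(\varepsilon\by,\by)$, and therefore $\|T_0\by\|_F\le c\rho\|\by\|_E$. The operator $\mathscr D$ maps $(0,\by-\Re[\ell(\by)\bv_0\e^{\ii\tau}])$ to $(T_0\by,0)$. Consequently
\begin{equation}\label{close}
\big\|\by-\Re[\ell(\by)\bv_0\e^{\ii\tau}]\big\|_E\le c_0\rho\,\|\by\|_E,
\end{equation}
with $c_0$ independent of small $\rho$. Let $c_0\rho\le1/2$. Then $\ell(\by)=0$ would force $\by=0$. If $\ell(\by)=1$, then \eqref{close} yields $\|\by-\bv_1\|_E\le2c_0\rho\|\bv_1\|_E$, while $|\varepsilon|=|\ell(\varepsilon\by)|\le c\rho$. So $(\varepsilon,\lambda,z,\by)\in\mathscr N$ if $\rho$ is small enough.

(ii) The field $\by(\tau)=-\bY(\varepsilon,\lambda)(\tau+\pi)$ solves \eqref{ext} with $z=\zeta(\varepsilon,\lambda)$ and with $-\varepsilon$ in place of $\varepsilon$. By \eqref{ell} it has $\ell(\by)=1$, so (i) applies.

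(iii) At $\varepsilon=0$, the first Fourier coefficient of \eqref{ext} is $(\zeta(0,\lambda)-\LL(\lambda))\widehat{\bY}_1=0$, and $\widehat{\bY}_1\ne0$ because $\ell(\bY)=1$. Thus $\zeta(0,\lambda)$ is an eigenvalue, and it lies in the disc for $\lambda$ near $\lambda_0$. Conversely, let $z$ be an eigenvalue in the disc, with eigenvector $\bphi$. By \eqref{first}, $\by=\Re[\bphi\,\e^{\ii\tau}]$ is a nonzero solution of \eqref{ext} with $\varepsilon=0$. By (i), $\ell(\by)=\pi\langle\bv_0^*,\bphi\rangle\ne0$. Dividing $\bphi$ by this number and using (i) again, we find $z=\zeta(0,\lambda)$.
\end{proof}

The main theorem follows by setting the damping equal to zero.

\begin{theorem}[Galdi]\label{thm}
Assume {\rm(H1)}, {\rm(H2)} and
\begin{equation}
\Re\,\mu'(\lambda_0)\ne0.\tag{H3}
\end{equation}
\begin{itemize}
\item[\rm(a)] {\rm Existence.} For $\varepsilon$ near $0$ there is a real analytic family
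\[
\big(\bv(\varepsilon),\omega(\varepsilon),\lambda(\varepsilon)\big)\in E\times\R_+^2
\]
of solutions of \eqref{main} with $\ell(\bv(\varepsilon))=\varepsilon$. It satisfies $\omega(0)=\omega_0$, $\lambda(0)=\lambda_0$ and $\|\bv(\varepsilon)-\varepsilon\bv_1\|_E=O(\varepsilon^2)$. The full velocity $\bV=\bu(\lambda(\varepsilon))+\bv(\varepsilon)$ has the form
\begin{equation}\label{exp}
\bV=\bu_0+\varepsilon\big[(\cos\tau)\bm a_1+(\sin\tau)\bm a_2\big]+\varepsilon^2(\bV_1+\bV_2),
\end{equation}
where $\bm a_1,\bm a_2\in Z$, and $\bV_1$, $\bV_2$ stay bounded in $X_0$ and $\WW$, respectively, as $\varepsilon\to0$.
\item[\rm(b)] {\rm Uniqueness.} In some neighborhood of $(0,\omega_0,\lambda_0)$ in $E\times\R_+^2$, each solution of \eqref{main} with $\bv\ne0$ is a time translate of a member of this family.
\item[\rm(c)] {\rm Parity.} We have $\omega(-\varepsilon)=\omega(\varepsilon)$ and $\lambda(-\varepsilon)=\lambda(\varepsilon)$. Unless $\lambda(\varepsilon)\equiv\lambda_0$, the difference $\lambda(\varepsilon)-\lambda_0$ has one strict sign for all small $\varepsilon\ne0$, so the bifurcation is subcritical or supercritical.
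\end{itemize}
\end{theorem}

\begin{proof}
By Proposition \ref{key}(iii), the real function $\Re\,\zeta$ vanishes at $(0,\lambda_0)$, and its $\lambda$-derivative there is $\Re\,\mu'(\lambda_0)\ne0$. Its zeros near that point therefore form an analytic curve $\lambda=\lambda(\varepsilon)$. Put
\[
\omega(\varepsilon)=\Im\,\zeta(\varepsilon,\lambda(\varepsilon)),\qquad
\bv(\varepsilon)=\varepsilon\,\bY(\varepsilon,\lambda(\varepsilon)).
\]
Multiplying \eqref{ext} by $\varepsilon$, we see that these functions solve \eqref{main}. Also $\ell(\bv(\varepsilon))=\varepsilon$ and $\bv(\varepsilon)=\varepsilon\bv_1+O(\varepsilon^2)$ in $E$.

By Proposition \ref{key}(ii), the curve is symmetric under $\varepsilon\mapsto-\varepsilon$. Hence $\lambda(\varepsilon)$ is even, and then so is $\omega(\varepsilon)$. The first nonzero Taylor term of $\lambda(\varepsilon)-\lambda_0$, if there is one, has even order, which proves (c). In particular $\bu(\lambda(\varepsilon))-\bu_0=O(\varepsilon^2)$ in $X_0$. This gives \eqref{exp} with $\bm a_1=\Re\,\bv_0$ and $\bm a_2=-\Im\,\bv_0$, and completes (a).

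For (b), let $(\bv,\omega,\lambda)$ be a solution close to $(0,\omega_0,\lambda_0)$ with $\bv\ne0$. Proposition \ref{key}(i), with $\varepsilon=1$, $z=\ii\omega$ and $\by=\bv$, shows that $\ell(\bv)\ne0$. By \eqref{ell}, after a time translation $\varepsilon:=\ell(\bv)$ is real and positive. Applying Proposition \ref{key}(i) with this $\varepsilon$ and with $\by=\bv/\varepsilon$, we obtain
\[
\ii\omega=\zeta(\varepsilon,\lambda),\qquad\bv=\varepsilon\,\bY(\varepsilon,\lambda).
\]
Thus $\Re\,\zeta(\varepsilon,\lambda)=0$. Since $\varepsilon\le c\,\|\bv\|_E$ is small, it follows that $\lambda=\lambda(\varepsilon)$, and then $\omega=\omega(\varepsilon)$ and $\bv=\bv(\varepsilon)$.
\end{proof}

\section{A Further Uniqueness Property}

Theorem \ref{thm}(b) concerns frequencies near $\omega_0$. As in \cite[Section 5]{Ga}, a stronger spectral assumption lets one replace this restriction by a positive lower bound. Note that if $\bv(\tau)$ solves \eqref{main} with frequency $\omega$, then for each integer $m\ge1$ so does $\bv(m\tau)$, with frequency $\omega/m$. The two describe the same motion in the original time $t$, and the statement has to allow for this.

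\begin{theorem}
Assume {\rm(H1)--(H3)}, and let $\pm\ii\omega_0$ be the only nonzero purely imaginary eigenvalues of $\LL_0$. For each $\delta>0$ there is $r>0$ with the following property. If $\bv\ne0$ solves \eqref{main} with $\omega\ge\delta$ and $\|\bv\|_E+|\lambda-\lambda_0|<r$, then
\[
\bv(\tau)=\bv(\varepsilon)(m\tau+\theta),\qquad m\omega=\omega(\varepsilon),\qquad\lambda=\lambda(\varepsilon)
\]
for some real $\varepsilon,\theta$ and some integer $m\ge1$.
\end{theorem}

\begin{proof}
Choose $\eta\in(0,\delta/2)$ so that Theorem \ref{thm}(b) applies whenever $|\omega-\omega_0|<\eta$ and $\|\bv\|_E+|\lambda-\lambda_0|<\eta$. On the closed set $\{\xi\ge\delta:|\xi-\omega_0|\ge\eta\}$, the operator $\ii\xi-\LL_0$ is invertible by Proposition \ref{fred}. Its inverse is continuous in $\xi$, so \eqref{res} holds on the whole set with one constant. Given $\omega\ge\delta$, at most one integer $m\ge1$ satisfies $|m\omega-\omega_0|<\eta$. By \eqref{pars} and the invertibility of $\widetilde\LL_0$,
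\begin{equation}\label{low}
\|\bm d\|_E\le c\,\|T(\lambda_0,\ii\omega)\bm d\|_F,
\end{equation}
with $c$ independent of $\omega$. This holds for every $\bm d\in E$ if there is no such $m$, and for every $\bm d\in E$ with $\widehat{\bm d}_m=0$ otherwise.

Let $\bv'$ solve \eqref{main} with the same $\omega$ and $\lambda$ as $\bv$, and with $\|\bv'\|_E\le\|\bv\|_E$. Then $\bm d=\bv-\bv'$ satisfies
\[
T(\lambda_0,\ii\omega)\bm d=(\LL(\lambda)-\LL(\lambda_0))\bm d-\lambda B(\bv,\bm d)-\lambda B(\bm d,\bv'),
\]
and the right side has norm at most $cr\|\bm d\|_E$. For small $r\le\eta$, therefore, $\bm d=0$ whenever \eqref{low} applies. The choice $\bv'=0$ shows that $m$ exists. The choice $\bv'=\bv(\cdot+2\pi/m)$, for which $\widehat{\bm d}_m=0$, shows that $\bv$ has period $2\pi/m$. So $\bv(\cdot/m)$ belongs to $E$, has norm at most $\|\bv\|_E$, and solves \eqref{main} with frequency $m\omega$. Theorem \ref{thm}(b) now gives the result.
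\end{proof}

\end{document}
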